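\documentclass[a4paper,fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\title{Bounded self-similar solutions of the Burgers hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The real bounded self-similar solutions of all equations of the Burgers hierarchy are classified. Sharp limits are found for the values of the constant of integration at which they exist. The critical mass for blow-up in the Cauchy problem is obtained as a consequence.
\end{abstract}

\section{Introduction}

We consider the Burgers hierarchy \cite{Olver,KS}
\begin{equation}\label{BH}
u_t+\frac{\partial}{\partial x}\left(\frac{\partial}{\partial x}+u\right)^n u=0,\qquad n=1,2,\ldots,
\end{equation}
and denote the order of the equation by $N=n+1$.

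The case $n=1$ is the Burgers equation, which the Cole--Hopf transformation \cite{Hopf,Cole} turns into the heat equation. Its similarity solutions are discussed, for example, in \cite{Ohkitani,McCue}. The case $n=2$ is the Sharma--Tasso--Olver equation \cite{Olver,Tasso}. A self-similar solution of this equation built from the Airy function is given in \cite{Pal}. Rational, periodic and solitary wave solutions of higher members can be found in \cite{KS,K25,Dattoli}.

Put $\sigma=\operatorname{sgn}t$. The solutions invariant under dilations have the form
\begin{equation}\label{ss}
u(x,t)=\frac1\ell\,f(z),\qquad z=\frac x\ell,\qquad \ell=(N|t|)^{1/N}.
\end{equation}
After one integration, Eq.~\eqref{BH} becomes
\begin{equation}\label{f}
\left(\frac{d}{dz}+f\right)^n f=\sigma\,(zf-\beta),
\end{equation}
where $\beta$ is a constant. Kudryashov \cite{K} derived this equation for $\sigma=1$ and showed that $f=\psi'/\psi$ reduces it to
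\begin{equation}\label{psi}
\psi^{(N)}=\sigma\,(z\psi'-\beta\psi).
\end{equation}
The reduction rests on the identity $(d/dz+f)^nf=\psi^{(N)}/\psi$ and holds for both signs. Solutions of Eq.~\eqref{psi} are given in \cite{K} for $\beta=0$, $\beta=-1$ and $\beta=1,\ldots,n$.

Every real zero of $\psi$ is a pole of $u$. The linearization therefore leaves open which self-similar solutions are bounded solutions of Eq.~\eqref{BH} on the whole line. This is the question studied here, for all $n$ and all real $\beta$.

For odd $N$ the change $u\mapsto-u(-x,-t)$ reverses time, so we take $\sigma=1$. For even $N$, Eq.~\eqref{BH} is parabolic in the direction $\sigma=(-1)^{N/2}$. We call these two cases \emph{forward}. The remaining case, $N$ even and $\sigma=-(-1)^{N/2}$, is called \emph{backward}.

Let $m_\pm=N/2$ for even $N$. For odd $N$ let $m_+$ be the even one and $m_-$ the odd one of the numbers $(N-1)/2$ and $(N+1)/2$. Define
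\begin{equation}\label{W}
W_\pm(z)=\sum_{j=0}^\infty w_\pm(\beta-j)\frac{(\pm z)^j}{j!},\quad
w_\pm(b)=\frac{N^{-1-b/N}}{\Gamma(1+b/N)}\,\frac{\sin(\pi m_\pm b/N)}{\sin(\pi b/N)} .
\end{equation}

\begin{theorem}\label{T1}
(a) In the forward case Eq.~\eqref{f} has no bounded real solution unless
\begin{equation}\label{range}
\beta>-1\quad(N\text{ even}),\qquad \beta\ge\frac1N-\frac12\quad(N\text{ odd}).
\end{equation}
Under this condition the bounded real solutions are exactly
\begin{equation}\label{sol}
f=\frac{W_-'+e^MW_+'}{W_-+e^MW_+},\qquad M\in I_N(\beta),
\end{equation}
where $I_N(\beta)$ is the set of $M$ for which the denominator is positive on $\mathbb R$. This set is an open interval, possibly empty. It is bounded above if $N\ge3$ and bounded below if $N\ge4$. As $t\to0$, the solution \eqref{ss} tends to $\beta\,\mathrm{p.v.}\,x^{-1}+M\delta(x)$.

(b) In the backward case a bounded real solution exists if and only if either $\beta=0$, or $4\mid N$ and $\beta\in\{N,2N,3N,\ldots\}$. It is unique and equals $H_\beta'/H_\beta$, where
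\begin{equation}\label{H}
H_\beta(z)=\sum_{0\le j\le\beta/N}\frac{(-\sigma/N)^j\,z^{\beta-Nj}}{j!\,(\beta-Nj)!}.
\end{equation}
\end{theorem}

The $H_\beta$ are Gould--Hopper polynomials \cite{GH}. Note that no solution with $\beta=-1$ is bounded.

Let $B_N$ be the set of $\beta$ for which a bounded real solution exists in the forward case. Let $a_*=0.6915\ldots$ be the root in $(0,1)$ of $\int_0^{3\pi/2}\xi^{a-1}\cos\xi\,d\xi=0$. The number $1-a_*$ is the Littlewood--Salem--Izumi constant \cite[Ch.~V]{Zygmund}.

\begin{theorem}\label{T2}
(a) If $N$ is odd, then $\min B_N=\frac1N-\frac12$, and $B_N$ contains $[\frac1N-\frac12,\,2]$ and $N-1$. The set $B_N$ is bounded for odd $N\ge5$.

(b) If $N\ge4$ is even, then $B_N\cap(-\infty,4]=(\beta_N,2)$ for some $\beta_N>-1$. The numbers $\beta_4,\beta_6,\ldots$ increase strictly to $-a_*$.

(c) If $N\equiv0\pmod4$, then $\sup B_N=N-2$, and the supremum is not attained.

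(d) If $N\equiv2\pmod4$, then $B_N+N\subset B_N$.

(e) For $N=2,3,4,6,8$ the set $B_N$ is
\begin{gather*}
B_2=(-1,\infty),\qquad B_3=[-\tfrac16,\infty),\qquad B_4=(\beta_4,2),\\
B_6=(\beta_6,2)\cup\bigcup_{j\ge1}(6j-2,\,6j+2),\qquad B_8=(\beta_8,2)\cup(4,6).
\end{gather*}
\end{theorem}

For even $N$ and $-1<\beta<0$ the question is equivalent to positivity for the polyharmonic heat equation with initial value $|x|^\beta$. For $N=4$, Grunau, Miyake and Okabe \cite{GMO} proved positivity when $-7/16\le\beta<0$ and a change of sign when $\beta$ is close to $-1$. Miyake \cite{Miyake} established a threshold decay rate for polyharmonic heat equations. The existence of $\beta_N$ is thus essentially known, although we include a proof. The case $N=2$ is classical. We are not aware of earlier results on the monotonicity and limit of $\beta_N$, on the sharp limits in (a) and (c), or on the sets in (e) for $N\ge3$.

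\section{Bounded solutions of equation \eqref{f}}

We use the classical asymptotic theory of Eq.~\eqref{psi}; see \cite[Theorem 12.3]{Wasow} and \cite{PW}. On each half-line $z=\pm r$, $r\to\infty$, there is a fundamental system
\begin{equation}\label{fund}
y_0\sim r^\beta,\qquad y_\omega\sim r^\gamma\exp\Big(\frac nN\,\omega\,r^{N/n}\Big),\qquad \gamma=-\frac{2\beta+N}{2n},
\end{equation}
where $\omega$ runs through the roots of $\omega^n=\sigma(\pm1)^N$. These are the leading terms of expansions that may be differentiated termwise. (In the variable $\zeta=r^{1/n}$, the vector with components $\zeta^{-j}d^j\psi/dr^j$, $0\le j\le n$, satisfies a system whose leading matrix has the distinct eigenvalues $0$ and $n\omega$.) We take $y_0$ real and $y_{\bar\omega}=\overline{y_\omega}$. Observe that
\begin{equation}\label{gam}
\gamma<\beta\iff\beta>-\frac12,\qquad \gamma+\frac1n\le\beta\iff\beta\ge\frac1N-\frac12 .
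\end{equation}

Write $\hat\psi(\xi)=\int e^{-iz\xi}\psi\,dz$ and
\[
k(\xi)=\exp\big(-\sigma(i\xi)^N/N\big).
\]
Then $|k|=1$ for odd $N$. For even $N$ we have $k=e^{-\xi^N/N}$ in the forward case and $k=e^{\xi^N/N}$ in the backward case. In the forward case $K$ denotes the function with $\hat K=k$.

\begin{lemma}\label{L1}
Let $\psi$ be a real solution of Eq.~\eqref{psi} with $|\psi|\le Ce^{C|z|}$. Then, as $z\to\pm\infty$,
\begin{equation}\label{exp}
\psi=c_\pm y_0+\re(A_\pm y_i)+\rho_\pm ,
\end{equation}
where $\rho_\pm$ and its derivatives decay faster than any exponential, and $A_\pm=0$ for even $N$. Moreover:

(i) In the backward case $\psi$ is a polynomial.

(ii) If $N$ is odd and $A_+=A_-=0$, then $\psi$ is a polynomial.

(iii) In the forward case $\hat\psi=k\hat\psi_0$, where $\psi_0$ is a homogeneous distribution of degree $\beta$, and $\ell^\beta\psi(x/\ell)\to\psi_0$ in $\mathcal S'$ as $\ell\to0$.
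\end{lemma}

\begin{proof}
Expand $\psi$ in the system \eqref{fund}. Among the roots $\omega$ that occur, the largest real part is attained by one real root or by one conjugate pair. If it were positive, $|\psi|$ would exceed every exponential along a sequence. Since $\pm i$ can be roots only for even $n$, we obtain \eqref{exp}.

Hence $\psi$ is tempered, and the Fourier transform of Eq.~\eqref{psi} reads
\[
\xi\,(\hat\psi/k)'=-(\beta+1)\,\hat\psi/k .
\]
So $\hat\psi/k$ is homogeneous of degree $-\beta-1$, and $\hat\psi=C_\pm|\xi|^{-\beta-1}k(\xi)$ for $\pm\xi>0$. In case (i) this is tempered only if $C_\pm=0$. In case (ii) we have $\psi^{(j)}=O(|z|^{\beta-j})$ for all $j$, so $\hat\psi$ decays faster than any power, and again $C_\pm=0$. In both cases $\hat\psi$ is supported at the origin.

Homogeneous distributions are tempered and have homogeneous Fourier transforms \cite[\S7.1]{Hormander}. The transform of $\ell^\beta\psi(x/\ell)$ is $k(\ell\xi)\hat\psi_0$, which gives (iii).
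\end{proof}

\begin{lemma}\label{L2}
In the forward case let $\beta>-1$ and $x_\pm=\max(\pm x,0)$. The functions \eqref{W} solve Eq.~\eqref{psi}, grow at most polynomially, and satisfy
\begin{equation}\label{conv}
W_\pm=K*\frac{x_\pm^\beta}{\Gamma(\beta+1)},
\end{equation}
where the convolution is defined by the Fourier transform. Under condition \eqref{range},
\begin{equation}\label{Was}
W_\pm(z)=\frac{z_\pm^\beta}{\Gamma(\beta+1)}+o(|z|^\beta),\qquad W_\pm'(z)=O(|z|^\beta),\qquad |z|\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{conv} solves Eq.~\eqref{psi} by the computation in Lemma~\ref{L1}. It equals
\[
\frac1{2\pi i}\int s^{-\beta-1}\exp\big(\pm zs-\sigma(\pm s)^N/N\big)\,ds,
\]
taken along the imaginary axis and passing to the right of $0$. The part of the Fourier integral near $\xi=0$ grows at most polynomially in $z$. One integration by parts shows that the rest is $O(1+|z|)$.

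Turn the ends of the contour to the rays $|\arg s|=\pi m_\pm/N$, on which $\sigma(\pm s)^N=|s|^N$, and expand $e^{\pm zs}$. The coefficient of $(\pm z)^j/j!$ is a Hankel integral. With $b=\beta-j$, it equals
\[
-\pi^{-1}N^{-1-b/N}\,\Gamma(-b/N)\sin(\pi m_\pm b/N)=w_\pm(b).
\]
This proves \eqref{conv}. Lemma~\ref{L1} now applies to $W_\pm$. By \eqref{gam}, the term with $y_i$ is $o(r^\beta)$ and its derivative is $O(r^\beta)$. The coefficients of $y_0$ are read off from (iii).
\end{proof}

The next lemma is used for Theorem~\ref{T1}(b) and for Theorem~\ref{T2}(c).

\begin{lemma}\label{L3}
Let $L\ge2$ be even, and let
\[
F_b(s)=\frac1{\Gamma(-b)}\int_0^\infty\eta^{-b-1}e^{-s\eta-\eta^L/N}\,d\eta
\]
be continued analytically from $b<0$ to an entire function of $b$. If $b>L-1$, then $F_b$ has a zero in $s>0$.
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{equation}\label{rec}
F_{b+1}=sF_b-\frac LN\,b(b-1)\cdots(b-L+2)\,F_{b-L+1}.
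\end{equation}
The relation $F_b\sim s^b$, $s\to+\infty$, is clear for $b<0$ and extends to all $b$ by \eqref{rec}. We prove the following statement for $b>L-1$:

\smallskip
$(*)$ $F_b$ has a largest zero $s_b>0$, and $F_{b-1},\ldots,F_{b-L+1}$ are positive on $[s_b,\infty)$.
\smallskip

First let $b=L-1+\delta$ with $0<\delta\le1$. Then
\[
F_b(0)=\frac{N^{-b/L}\,\Gamma(-b/L)}{L\,\Gamma(-b)}<0,
\]
the value at $b=L$ being $-L!/N$. So $s_b>0$ exists. For $c<L$ and $s>0$,
\[
s^{-c}F_c(s)=1-P(c)\,\mu(c),\qquad P(c)=c(c-1)\cdots(c-L+1),
\]
where
\[
\mu(c)=\int_0^\infty h(\eta)\,\frac{\eta^{L-c-1}e^{-\eta}}{\Gamma(L-c)}\,d\eta,\qquad h(\eta)=\frac{1-e^{-\eta^L/(Ns^L)}}{\eta^{L}} .
\]
The formula extends to $c=L$ with $\mu(L)=h(0)$. The function $h$ is positive and decreasing, and gamma distributions increase stochastically with their parameter. Hence $\mu(c)$ is positive and increasing in $c$. For $1\le j\le L-1$,
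\[
|P(b-j)|=\prod_{i=0}^{L-1-j}(i+\delta)\prod_{i=1}^{j}(i-\delta)<\prod_{i=0}^{L-1}(i+\delta)=P(b).
\]
Therefore $s^{j-b}F_{b-j}(s)>s^{-b}F_b(s)$ for all $s>0$, and $(*)$ follows.

Now assume $(*)$ for some $b>L-1$. By \eqref{rec}, $F_{b+1}(s_b)<0$. So $s_{b+1}>s_b$, and $(*)$ holds for $b+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $f$ be a bounded real solution and $\psi=\exp\int_0^zf$. Then $e^{-C|z|}\le\psi\le e^{C|z|}$, and Lemma~\ref{L1} applies. We have $c_\pm\ne0$, since otherwise $\psi$ would change sign or decay too fast.

(a) Let $N$ be odd and $\beta<\frac1N-\frac12$. Then $\psi$ is not a polynomial, because a polynomial solution of Eq.~\eqref{psi} has degree $\beta$. So $A_+$ or $A_-$ is nonzero. On the corresponding half-line \eqref{gam} gives $\psi=o(r^{\gamma+1/n})$, while $|\psi'|$ is of exact order $r^{\gamma+1/n}$ along a sequence. This contradicts the boundedness of $f$.

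For both parities it follows that $\psi\sim c_\pm r^\beta$ with $c_\pm>0$. By Lemma~\ref{L1}(iii), $\psi_0$ is a nonnegative distribution, hence a locally finite measure, and it equals $c_\pm|x|^\beta$ for $\pm x>0$. This forces $\beta>-1$, and homogeneity then excludes an atom at the origin. So $\psi=\Gamma(\beta+1)(c_+W_++c_-W_-)$, which is \eqref{sol} with $e^M=c_+/c_-$.

Conversely, assume \eqref{range} and let $\psi=W_-+e^MW_+$ be positive. By \eqref{Was}, $\psi$ is comparable with $(1+|z|)^\beta$, and $f$ is bounded. Also $|W_+|\le C\psi$, so $I_N(\beta)$ is open. It is an interval because the condition $\psi>0$ is linear in $e^M$. The function $\ell^\beta\psi(x/\ell)$ is comparable with $(\ell+|x|)^\beta$. Its logarithm therefore converges in $L^1_{\rm loc}$ to $\beta\ln|x|+M\mathbf 1_{x>0}+\mathrm{const}$, and differentiation gives the limit of $u$.

To bound $I_N(\beta)$ we show that $W_+$ takes negative values for $N\ge3$, and that $W_-$ does so for $N\ge4$. We use the argument of Marcinkiewicz's theorem on characteristic functions \cite{Lukacs}. Let $W(z)=W_\pm(\pm z)$, which solves Eq.~\eqref{psi} with the sign $\sigma'=\sigma(\pm1)^N$. Suppose that $W\ge0$. At $-\infty$ its expansion \eqref{exp} has no term with $y_0$, and hence none with $y_i$. So $\Lambda(p)=\int e^{-pz}W\,dz$ converges for $\re p>0$, and Eq.~\eqref{psi} gives
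\[
\Lambda(p)=Cp^{-\beta-1}e^{-\sigma'p^N/N},\qquad C\ne0 .
\]
Nonnegativity implies $|\Lambda(p)|\le\Lambda(\re p)$. This fails for large $|p|$ on the ray $\arg p=\pi/N$ if $\sigma'=1$, and on the ray $\arg p=2\pi/N$ if $\sigma'=-1$. In the cases considered, $\sigma'=-1$ occurs only for $N\ge5$, so the ray lies in $\re p>0$.

(b) By Lemma~\ref{L1}(i), $\psi$ is a polynomial. Comparing coefficients shows that $\beta$ is a nonnegative integer and that $\psi$ is a multiple of $H_\beta$. We have $H_\beta(0)=0$ unless $N\mid\beta$. Let $\beta$ be a positive multiple of $N$. If $4\mid N$, then $\sigma=-1$ and $H_\beta>0$, so $H_\beta'/H_\beta$ is bounded. Otherwise $\sigma=1$ and
\[
\beta!\,H_\beta(s)=(-\partial_\eta)^\beta e^{-s\eta-\eta^N/N}\big|_{\eta=0}=F_\beta(s)
\]
with $L=N$. This has a real zero by Lemma~\ref{L3}.
\end{proof}

\section{Admissible values of the constant $\beta$}

In this section the case is forward and $\beta>-1$. Put
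\[
E_\beta=K*|x|^\beta=\Gamma(\beta+1)(W_++W_-),\qquad d_\beta=\frac2\pi\,\Gamma(\beta+1)\sin\frac{\pi\beta}2 .
\]
If \eqref{range} holds and $E_\beta>0$, then $\beta\in B_N$. For even $N$ the converse is also true. Indeed $W_-(z)=W_+(-z)$, and a positive solution can be added to its reflection.

The Fourier transform of $|x|^\beta$ is $-\pi d_\beta|\xi|^{-\beta-1}$, regularized at the origin. Hence
\begin{align}
E_\beta(z)&=|d_\beta|\int_0^\infty\xi^{-\beta-1}\re\big(k(\xi)e^{iz\xi}\big)\,d\xi, &&-1<\beta<0,\label{E1}\\
E_\beta(z)&=d_\beta\int_0^\infty\xi^{-\beta-1}\big[1-\re\big(k(\xi)e^{iz\xi}\big)\big]\,d\xi, &&0<\beta<2.\label{E2}
\end{align}
Since $|k|\le1$ and $E_0=1$, we obtain $[0,2)\subset B_N$ for every $N$.

For $0<a<1$ let
\[
T(a)=\int_0^3w^{a-1}\cos\frac{\pi w}2\,dw .
\]
This function decreases strictly, because $\ln w\,\cos(\pi w/2)\le0$ on $(0,3)$, and it vanishes at $a_*$. The integrals of $\xi^{a-1}|\cos\xi|$ between consecutive zeros decrease, so
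\begin{equation}\label{LSI}
\int_0^X\xi^{a-1}\cos\xi\,d\xi\ge\Big(\frac\pi2\Big)^aT(a)\qquad\text{for }X\ge\frac\pi2 .
\end{equation}
In particular, if $a\le a_*$, the integral is nonnegative for all $X>0$ and vanishes for at most one $X$.

\begin{lemma}\label{L4}
If $N$ is odd and $\frac1N-\frac12\le\beta<0$, then $E_\beta>0$ on $\mathbb R$.
\end{lemma}

\begin{proof}
By \eqref{W}, $E_\beta(0)>0$. Put $a=-\beta$. For $z\ne0$, substitute $\xi=|z|^{1/n}x$ in \eqref{E1}. Then $E_\beta(z)$ is a positive multiple of one of the integrals
\[
J_\pm=\int_0^\infty x^{a-1}\cos(\lambda\varphi)\,dx,\qquad \varphi=x\pm\frac{x^N}N,\qquad\lambda=|z|^{N/n}.
\]

In $J_+$ we have $x^{a-1}dx=h\,\varphi^{a-1}d\varphi$, where $h=(1+x^n/N)^{1-a}/(1+x^n)$ decreases strictly to $0$. Integration by parts and \eqref{LSI} give $J_+>0$.

In $J_-$ the phase rises from $0$ to $\varphi_0=n/N$ on $0<x<1$ and then falls to $-\infty$. Taking $\varphi$ as the variable on both branches, we get
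\begin{equation}\label{split}
J_-=\int_0^{\varphi_0}\varphi^{a-1}\cos\lambda\varphi\,d\varphi+\int_{-\infty}^{\varphi_0}(D+R)\cos\lambda\varphi\,d\varphi .
\end{equation}
Here $D=0$ for $\varphi\le0$, and otherwise
\begin{align*}
D&=x^{a-1}\Big[\frac1{1-x^n}-\Big(1-\frac{x^n}N\Big)^{a-1}\Big] &&\text{on the branch }x<1,\\
R&=\frac{x^{a-1}}{x^n-1}=\sum_{j\ge1}x^{a-1-nj} &&\text{on the branch }x>1 .
\end{align*}
The binomial series gives $D=\sum_{j\ge1}e_jx^{nj+a-1}$ with $0<e_j<1$. So $D$ increases with $\varphi$, and $D\le x^{n+a-1}/(1-x^n)$. The derivative $dR/d\varphi=-R_x/(x^n-1)$ is positive and decreases with $x$. So $R$ is an increasing convex function of $\varphi$, and it tends to $0$ at $-\infty$.

On either branch put $v=\varphi_0-\varphi=\int_1^x(y^n-1)\,dy$. Then
\[
(x^n-1)^2=2n\int_1^xy^{n-1}(y^n-1)\,dy\ge2n\,v\min(1,x^{n-1}).
\]
It follows that each of $D$ and $R$ is at most $(2nv)^{-1/2}$.

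Suppose first that $\lambda\varphi_0\le\pi/2$. The contributions to \eqref{split} from $0<\varphi<\varphi_0$ are positive. The contribution from $\varphi<0$ is nonnegative by P\'olya's criterion, being the cosine transform of a convex function that decreases to $0$. So $J_->0$.

Now let $\lambda\varphi_0>\pi/2$, so that $\theta=\pi/(2\lambda)<1$. By \eqref{LSI}, the first integral in \eqref{split} is at least $\theta^aT(a)$. Cut the second integral at the zeros of the cosine and read the pieces from $\varphi_0$ to the left. As $D+R$ is monotone, every negative piece after the first one is outweighed by the positive piece that precedes it. The first negative piece occupies at most half a period. By the rearrangement inequality its modulus is at most
\[
\sqrt{\frac2n}\int_0^{\pi/\lambda}v^{-1/2}\cos\frac{\lambda v}2\,dv=\frac{4\,\mathcal C(1)}{\sqrt n}\,\theta^{1/2},
\]
where $\mathcal C(y)=\int_0^y\cos(\pi w^2/2)\,dw$ is the Fresnel integral. Since $\theta^{1/2}<\theta^a$, it is enough to show that $T(a)>4\,\mathcal C(1)/\sqrt n$.

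The first maximum and the first minimum of $\mathcal C$ are tabulated \cite[Ch.~7]{AS}: $\mathcal C(1)=0.7798\ldots$ and $\mathcal C(\sqrt3)=0.3210\ldots$. Thus $T(\frac12)=2\,\mathcal C(\sqrt3)>0.642$. In $T(a)-T(\frac12)$ the part over $(1,3)$ is positive. On $(0,1)$ we use $\cos(\pi w/2)\ge1-\frac54w^2$ and find
\[
T(a)-T(\tfrac12)\ge\frac{1-2a}a-\frac{1-2a}{4(a+2)}\ge\frac{19}{20}\Big(\frac1a-2\Big)\ge\frac{3.8}{n-1}.
\]
The last step uses $a\le\frac12-\frac1N$. Finally,
\[
T(a)>0.642+\frac{3.8}n\ge\frac{2\sqrt{2.4396}}{\sqrt n}>\frac{3.12}{\sqrt n}>\frac{4\,\mathcal C(1)}{\sqrt n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L5}
Let $N$ be even and $1<\beta<N$. If $d_\beta\le0$, then $\beta\notin B_N$. If
\[
0<q(\beta)<1,\qquad q(\beta)=\Gamma(\beta-1)\Big(\frac2\pi\Big)^\beta\sin\frac{\pi\beta}2,
\]
then $\beta\in B_N$. In particular, $(4,6)\subset B_N$ for $N\ge6$.
\end{lemma}

\begin{proof}
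The Fourier transform of $E_\beta-|z|^\beta$ is integrable, and
\[
E_\beta(z)=|z|^\beta+d_\beta\int_0^\infty\xi^{-\beta-1}\big(1-e^{-\xi^N/N}\big)\cos z\xi\,d\xi .
\]
So $E_\beta(0)$ has the sign of $d_\beta$. For $d_\beta>0$ and $z\ne0$ we write this as
\[
\frac{E_\beta(z)}{|z|^\beta}=1+d_\beta\int_0^\infty y^ne^{-y^N/N}\int_{y|z|}^\infty\eta^{-\beta-1}\cos\eta\,d\eta\,dy .
\]
Since $\cos\eta\ge-(\eta-\pi/2)_+$, the inner integral is at least $-(\pi/2)^{1-\beta}/(\beta^2-\beta)$. The weight $y^ne^{-y^N/N}$ has integral $1$. Hence $E_\beta(z)\ge(1-q(\beta))|z|^\beta$.

The function $p(\beta)=\Gamma(\beta-1)(2/\pi)^\beta$ is log-convex, with $p(4)<p(5)<0.63$ and $p(6)/p(5)=8/\pi<e$. So $q<0.63$ on $[4,5]$. For $0\le y\le1$,
\[
q(5+y)\le0.63\,e^y\cos(\pi y/2)\le0.63\,e^{y-y^2}<1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Theorem~\ref{T1}, Lemma~\ref{L4} and \eqref{E2} show that the minimum is $\frac1N-\frac12$ and that $[\frac1N-\frac12,2)\subset B_N$. Let $\beta$ be an even integer with $0<\beta<N$. Then $E_\beta=z^\beta$. Also $W_+(0)=w_+(\beta)\ne0$, because $m_+$ and $N$ are coprime. By \eqref{Was}, $z^\beta+\varepsilon W_+>0$ for small $\varepsilon$ of a suitable sign. So $2$ and $N-1$ belong to $B_N$.

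Let $N\ge5$, and suppose that $c_+W_++c_-W_->0$ along a sequence $\beta\to\infty$, with $c_\pm>0$ and $c_++c_-=1$. The positive functions
\[
Y_\beta(y)=N^{1+\beta/N}\,\Gamma(1+\beta/N)\,(c_+W_++c_-W_-)(\beta^{-1/N}y)
\]
solve $Y^{(N)}=\beta^{-1}yY'-Y$. We have
\[
\frac{\sin(\pi m_\pm b/N)}{\sin(\pi b/N)}=\sum_{\vartheta\in\Theta_\pm}e^{ib\vartheta},\qquad
\Theta_\pm=\Big\{\frac{\pi(m_\pm-1-2j)}N:\ 0\le j<m_\pm\Big\}.
\]
Pass to a subsequence on which $c_\pm$ converge and $e^{i\beta\vartheta}\to\zeta_\vartheta$ for every $\vartheta$. By \eqref{W} and Stirling's formula, the Cauchy data of $Y_\beta$ at $0$ converge to those of
\[
Y(y)=c_+\sum_{\vartheta\in\Theta_+}\zeta_\vartheta\exp(e^{-i\vartheta}y)+c_-\sum_{\vartheta\in\Theta_-}\zeta_\vartheta\exp(-e^{-i\vartheta}y).
\]
This function solves $Y^{(N)}=-Y$. So $Y_\beta\to Y$ locally uniformly, and $Y\ge0$.

All the angles satisfy $|\vartheta|<\pi/2$. If the limit $c_+$ is positive, the terms with $|\vartheta|=\pi/N$ in the first sum dominate as $y\to+\infty$, since $m_+$ is even. If $c_+=0$, the terms with $|\vartheta|=\pi(m_--1)/N$ dominate, and this angle is nonzero since $m_-\ge3$. In both cases $Y$ changes sign, which is a contradiction.

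(b) Let $\beta=-a\in(-1,0)$. Formula \eqref{E1} can be written as
\[
E_\beta(z)=|d_\beta|\int_0^\infty y^ne^{-y^N/N}\int_0^y\xi^{a-1}\cos z\xi\,d\xi\,dy .
\]
By \eqref{LSI}, $[-a_*,0)\subset B_N$. As $\beta\to-1$ we have $E_\beta/|d_\beta|\to\pi K$, and $K$ changes sign because $\int z^2K\,dz=0$. So $\beta_N=\inf B_N>-1$, and $E_{\beta_N}\ge0$ by continuity.

For $\beta_N<\beta<0$ the Riesz composition formula gives $E_\beta=C|x|^{\beta-\beta_N-1}*E_{\beta_N}$ with $C>0$, so $E_\beta>0$. The set $B_N$ is open, because $K\in\mathcal S$ and therefore $E_\beta(z)/|z|^\beta\to1$ as $|z|\to\infty$, locally uniformly in $\beta$. Hence $\beta_N\notin B_N$ and $\beta_N<-a_*$. The interval $[2,4]$ is excluded by Lemma~\ref{L5}, except for $\beta=N=4$, which is covered by (c).

Let $N'>N$ be even. By the subordination formula for one-sided stable laws,
\[
e^{-\xi^N/N}=\int_0^\infty e^{-(y\xi)^{N'}/N'}\,\nu(y)\,dy
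\]
with a positive density $\nu$. Indicating the order by a superscript, we get $E^N_\beta(z)=\int y^\beta E^{N'}_\beta(z/y)\,\nu(y)\,dy$ for $-1<\beta<0$. At $\beta=\beta_{N'}$ the right side is positive, so $\beta_N<\beta_{N'}$. Finally, for $a_*<a<1$ and $N\to\infty$,
\[
\frac{E^N_{-a}(3\pi/2)}{|d_{-a}|}\to\int_0^1\xi^{a-1}\cos\frac{3\pi\xi}2\,d\xi=3^{-a}\,T(a)<0 .
\]
Therefore $\beta_N\to-a_*$.

(c) Here $L=N/2$ is even. For $s>0$,
\[
\frac1{\sqrt{4\pi s}}\int_{-\infty}^\infty e^{-z^2/(4s)}E_\beta(z)\,dz=\frac{\Gamma(\beta+1)}{\Gamma(\beta/2+1)}\,F_{\beta/2}(s).
\]
For $-1<\beta<0$ this follows from \eqref{E1} with $\eta=\xi^2$, and it extends to all $\beta>-1$ by analyticity. If $\beta>N-2$, the right side has a zero by Lemma~\ref{L3}, so $E_\beta$ is not positive. At $\beta=N-2$ we have $E_\beta(0)=0$. On the other hand, $q(\beta)$ tends to $0$ through positive values as $\beta\uparrow N-2$. By Lemma~\ref{L5}, all $\beta$ slightly below $N-2$ belong to $B_N$.

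(d) Here $\sigma=-1$. Let $V_\beta=E_\beta/\Gamma(\beta+1)$. Then $V_{\beta+N}^{(N)}=V_\beta$ by \eqref{conv}, and Eq.~\eqref{psi} becomes
\[
(\beta+N)V_{\beta+N}-zV_{\beta+N}'=V_\beta .
\]
If $V_\beta>0$, then $V_{\beta+N}(0)>0$, and $z^{-\beta-N}V_{\beta+N}$ decreases on $z>0$. Its limit is positive by \eqref{Was}. So the even function $V_{\beta+N}$ is positive.

(e) For $N=2$ the kernel $K$ is Gaussian, and $W_\pm>0$ for all $\beta>-1$. The sets $B_4$ and $B_8$ are given by (b), (c) and Lemma~\ref{L5}. For $N=6$, parts (b), (d) and Lemma~\ref{L5} show that the stated intervals lie in $B_6$. By \eqref{W}, $E_\beta(0)$ has the sign of $1+2\cos(\pi\beta/3)$, which excludes the intervals $[6j+2,6j+4]$, $j\ge0$.

For $N=3$ we have $K=\Ai$ and
\[
W_-(z)=\frac1{\Gamma(\beta+1)}\int_0^\infty y^\beta\Ai(z+y)\,dy .
\]
At $\beta=-\frac12$ this is a positive multiple of $\Ai^2(4^{-1/3}z)$, a known identity \cite{VS}. Indeed, both functions solve Eq.~\eqref{psi}, are positive for $z>0$, and decay faster than any exponential at $+\infty$, where \eqref{fund} contains only one such solution. For $\beta>-\frac12$ it follows that
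\[
W_-(z)=C\int_0^\infty y^{\beta-1/2}\Ai^2\big(4^{-1/3}(z+y)\big)\,dy>0,\qquad C>0 .
\]
Let $\beta\ge-\frac16$. By \eqref{Was}, $W_+>0$ near $+\infty$ and $W_+/W_-\to0$ at $-\infty$. So $W_+/W_-$ is bounded below, and $I_3(\beta)$ contains all sufficiently negative $M$.
\end{proof}

\section{Solutions of finite mass and the Cauchy problem}

Take $\beta=0$ in the forward case and write $S=W_+$. Then $W_-=1-S$ and $S'=K$, and \eqref{sol} becomes
\begin{equation}\label{source}
f_M=\frac{(e^M-1)K}{1+(e^M-1)S},\qquad\int_{-\infty}^\infty f_M\,dz=M .
\end{equation}
Put $g_+=-\inf S$ and $g_-=\sup S-1$. Then $I_N(0)=(M_-,M_+)$, where
\[
M_\pm=\pm\ln(1+1/g_\pm),
\]
with $M_\pm=\pm\infty$ if $g_\pm=0$. The numbers $g_\pm$ are Gibbs overshoots of the kind studied for linear dispersive equations in \cite{BT}. They also govern solutions that are not self-similar.

\begin{theorem}\label{T3}
Let $u_0$ be a real Schwartz function and $M=\int u_0\,dx$. Let $u$ be the maximal solution of Eq.~\eqref{BH} in the Schwartz class, in the forward direction, with $u(x,0)=u_0$.

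(a) If $M\notin[M_-,M_+]$, then $\sup_x|u|$ becomes infinite in finite time.

(b) If $M\in[M_-,M_+]$ and $u_0$ does not change sign, then $u$ is global.

(c) If $M\in(M_-,M_+)$ and $u$ is global, then $\ell\,u(\ell z,t)\to f_M(z)$ uniformly in $z$ as $|t|\to\infty$.
\end{theorem}

\begin{proof}
The function $\Psi=\exp\int_{-\infty}^xu$ satisfies $\Psi_t+\partial_x^N\Psi=0$. The Fourier transform of $\Psi_x$ gives
\[
\Psi(x,t)=1+\int S\Big(\frac{x-y}\ell\Big)v_0(y)\,dy,\qquad v_0=\Psi_x(\cdot,0),\qquad\int v_0\,dy=e^M-1 .
\]
Conversely, $\Psi_x/\Psi$ is a Schwartz solution as long as $\Psi>0$. The limits $1$ and $e^M$ of $\Psi$ at $x=\mp\infty$ are locally uniform in $t$, so positivity can first be lost only at a finite point. At that time $\sup|u|\to\infty$. Otherwise the inequality $|\Psi_x|\le C\Psi$ would hold in the limit and force $\Psi\equiv0$.

By \eqref{exp}, $S$ has finite limits and $K$ tends to $0$ at infinity. So both functions are bounded and uniformly continuous. As $\ell\to\infty$, uniformly in $z$,
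\[
\Psi(\ell z,t)\to1+(e^M-1)S(z),\qquad \ell\,\Psi_x(\ell z,t)\to(e^M-1)K(z).
\]
In case (a) the first limit takes negative values. In case (c) it is bounded below by a positive constant. This proves (a) and (c).

For (b) let $u_0\not\equiv0$. Since $S$ is analytic and not constant, $-g_+<S<1+g_-$ almost everywhere. If $u_0\ge0$, then $\Psi>1-g_+(e^M-1)\ge0$. If $u_0\le0$, then $\Psi>1-(1+g_-)(1-e^M)\ge0$.
\end{proof}

We close with some particular cases. For the Burgers equation $g_\pm=0$, and every mass is allowed. For the Sharma--Tasso--Olver equation,
\[
M_-=-\infty,\qquad M_+=\ln\frac{A}{A-1},\qquad A=\max_z\int_z^\infty\Ai(y)\,dy .
\]
The known value $A=1.274\ldots$ gives $M_+\approx1.54$. A nonnegative Schwartz pulse exists for all $t>0$ if and only if its mass is at most $M_+$, whatever its shape. For $n\ge3$ both critical masses are finite.

For $n=3$, Theorem~\ref{T1}(b) with $\beta=4$ gives the solution
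\[
u=\frac{4x^3}{x^4-24t},\qquad t<0,
\]
which is smooth and blows up at $t=0$. The parabolic equations of orders $2,6,10,\ldots$ have no blow-up of the form \eqref{ss} with a bounded real profile.

Some questions remain. For odd $N\ge5$ and even $N\ge10$, Theorem~\ref{T2} does not determine all of $B_N\cap(2,\infty)$. We have no closed form for $\beta_N$. We have also not classified the solutions of Eq.~\eqref{f} that are free of real poles but unbounded. Such solutions exist: for $\sigma=1$ and $\beta<0$ one can take $\psi=\int_0^\infty s^{-\beta-1}e^{zs-s^N/N}ds$.

\end{document}
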